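# Which type III₁ factors remember a flow?

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a type III₁ factor $P$ and a free ergodic flow $\gamma$, Houdayer associated a factor $P_\gamma$. He proved that $P_\gamma$ remembers a measure-preserving flow $\gamma$ when the continuous core of $P$ is full. We determine exactly which type III₁ factors have this property: it holds if and only if the dual action on the core is centrally trivial after tensoring with the hyperfinite II₁ factor. For every other $P$, all mixing flows give the same factor. We also prove rigidity for nonsingular flows.

## 1. Introduction

All von Neumann algebras have separable predual. We write $R$, $R_{0,1}$ and $R_\infty$ for the injective factors of types II₁, II$_\infty$ and III₁. A *measure-preserving* flow preserves a finite or σ-finite measure. A *mixing* flow is a free, mixing, probability-preserving flow. Two flows are *conjugate* if their $L^\infty$ algebras are equivariantly isomorphic.

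Let $P$ be a type III₁ factor with a faithful normal state $\varphi$ and modular group $\sigma$. Let $c(P)=P\rtimes_\sigma\mathbb R$ be its core, with dual action $\theta$. For a nonsingular flow $\gamma$ on $(X,\mu)$, put
$$P_\gamma=(P\otimes L^\infty(X))\rtimes_{\sigma\otimes\gamma}\mathbb R .$$
Up to isomorphism, this does not depend on $\varphi$.

### Previous results

Houdayer [Ho, Theorem 2.1] proved the following. If $c(P_1)$ and $c(P_2)$ are full and $\gamma_1,\gamma_2$ are free, ergodic and measure-preserving, then $(P_1)_{\gamma_1}\cong(P_2)_{\gamma_2}$ if and only if $P_1\cong P_2$ and the flows are conjugate. His proof rests on Popa's unique McDuff decomposition theorem [Po].

Marrakchi [Ma] later showed that $c(P)$ is full exactly when $P$ is full and Connes' invariant $\tau(P)$ is the usual topology. Houdayer, Marrakchi and Verraedt [HMV, Theorem E] extended Popa's theorem to all types. Following Hoff in the II₁ case, they also showed that a McDuff decomposition is unique *only* when its non-McDuff part is full. So the decomposition theorem used by Houdayer does not extend to non-full cores.

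Recent work treats flows on $R$ [HM] and trace-scaling flows on full factors [CN]. To my knowledge, [Ho, Theorem 2.1] remains the strongest classification result for the factors $P_\gamma$.

### New results

View $L^2(P)$ as a $P$-bimodule. Let $\Omega$ be the positive vector representing $\varphi$, let $\Delta$ be its modular operator, and write $\xi^t=\Delta^{it}\xi$.

**Definition.** The pair $(P,\varphi)$ has a *modular gap* if there are $r>0$ and vectors $\xi_1,\xi_2,\ldots\in L^2(P)$ with $\sum_j\|\xi_j\|^2<\infty$ such that
$$\|x\Omega\|^2\le\sum_j\|x\xi_j-\xi_j^{\,t}x\|^2\qquad(x\in P,\ |t|\ge r).\tag{G}$$

This is modelled on the spectral gap inequalities of [Ma, HMV], but it does not imply fullness.

**Theorem A.** For an arbitrary type III₁ factor $P$, the following are equivalent.

1. For all free ergodic measure-preserving flows $\gamma,\gamma'$, we have $P_\gamma\cong P_{\gamma'}$ if and only if $\gamma$ and $\gamma'$ are conjugate.
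2. There are two mixing flows $\gamma,\gamma'$ with $P_\gamma\not\cong P_{\gamma'}$.
3. $(P,\varphi)$ has a modular gap for some, equivalently every, faithful normal state $\varphi$.
4. For every $s$, the automorphism $\theta_s\otimes\mathrm{id}$ of $c(P)\otimes R$ is centrally trivial.

In this case we say that $P$ has a modular gap. The next two theorems allow $P$ to vary.

**Theorem B.** Let $P_1,P_2$ have modular gaps, and let $\gamma_1,\gamma_2$ be free ergodic measure-preserving flows with $(P_1)_{\gamma_1}\cong(P_2)_{\gamma_2}$. Then $\gamma_1$ and $\gamma_2$ are conjugate. If one of the flows is mildly mixing (for instance mixing), or one of the $P_i$ is full, then also $P_1\cong P_2$.

**Theorem C.** Let $P_1,P_2$ be type III₁ factors such that both $P_i\otimes R_\infty$ have modular gaps. Let $\gamma_1,\gamma_2$ be free ergodic *nonsingular* flows. If $(P_1)_{\gamma_1}\otimes R_\infty\cong(P_2)_{\gamma_2}\otimes R_\infty$, then $\gamma_1$ and $\gamma_2$ are conjugate.

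**Corollary D.**

(a) Let $P=P_0\otimes Q$, where $P_0$ is a type III₁ factor with full core and $Q$ is *any* factor. Then $P$ has a modular gap. For free ergodic nonsingular flows, $P_\gamma\cong P_{\gamma'}$ if and only if $\gamma$ and $\gamma'$ are conjugate.

(b) A full type III₁ factor has a modular gap if and only if its core is full.

Theorem B and Corollary D contain Houdayer's theorem. They also show that, among full factors, his hypothesis is necessary. When neither factor is full and the flows are not mildly mixing, Theorem B recovers the flow, and I make no claim about recovering $P$.

## 2. Preliminaries

We use Takesaki duality and the structure theory in [Ta] freely. The dual action on $E\rtimes_\alpha\mathbb R$ is normalised by $\hat\alpha_s(\lambda_t)=e^{-ist}\lambda_t$. If $V_t$ is the canonical implementation of $\alpha_t$, the standard form of $E\rtimes_\alpha\mathbb R$ is $L^2(\mathbb R,L^2(E))$, with
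$$\begin{aligned}(x\zeta)(t)&=\alpha_{-t}(x)\zeta(t),&(\lambda_a\zeta)(t)&=\zeta(t-a),\\ (\zeta x)(t)&=\zeta(t)x,&(\zeta\lambda_a)(t)&=V_{-a}\zeta(t-a).\end{aligned}\tag{2.1}$$

A sequence of unitaries $z_n\in E$ is *centralizing* if $\|z_n\zeta-\zeta z_n\|\to0$ for all $\zeta\in L^2(E)$, that is, if $\operatorname{Ad}z_n\to\mathrm{id}$. An automorphism $\alpha$ is *centrally trivial* if $z_n^*\alpha(z_n)\to1$ weakly, equivalently strongly, for every such sequence.

We use the following published results.

**(F1)** [CS] In a type III₁ factor, the unitary orbit of a normal state is norm dense in the normal states.

**(F2)** [Co85, Theorem III.1] An automorphism $\alpha$ of a type III₁ factor $M$ is approximately inner if, for all $\zeta_1,\dots,\zeta_n\in L^2(M)$ and $\varepsilon>0$, there is a nonzero $y\in M$ with
$$\sum_j\|y\zeta_j-\alpha(\zeta_j)y\|^2\le\varepsilon\sum_j\|y\zeta_j\|^2 .$$

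**(F3)** [MT, Theorem 1] Two Rohlin flows $\alpha,\alpha'$ on a von Neumann algebra are cocycle conjugate if $\alpha_t\alpha'_{-t}$ is approximately inner for every $t$. A flow $\alpha$ is Rohlin if, for each $p\in\mathbb R$, there is a centralizing sequence of unitaries $v_n$ with $\alpha_t(v_n)-e^{ipt}v_n\to0$ $*$-strongly, locally uniformly in $t$.

**(F4)** [Co75, Co76, KST] An injective semifinite factor is isomorphic to $F$ or $F\otimes R$, with $F$ a type I factor. All trace-preserving automorphisms of $R_{0,1}$, and all automorphisms of $R_\infty\cong R_\infty\otimes R_{0,1}$, are approximately inner.

**(F5)** [SW] The product of a mildly mixing probability-preserving flow with a properly ergodic nonsingular flow is ergodic. Here *properly ergodic* means ergodic with all orbits null. Such a flow is automatically free.

The first lemma is a form of the Rohlin lemma for flows.

**Lemma 2.1.** Let $\gamma$ be a free ergodic nonsingular flow on a probability space.

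(a) For each $p\in\mathbb R$, there are unimodular functions $f_n$ with $\gamma_t(f_n)-e^{ipt}f_n\to0$.

(b) If $\gamma$ is properly ergodic, there are $\{\pm1\}$-valued functions $z_n$ of integral zero with $\gamma_t(z_n)-z_n\to0$.

Both limits hold in measure, locally uniformly in $t$.

*Proof.* For the translation flow, (a) is clear. Otherwise $\gamma$ is properly ergodic, and it is a flow under a ceiling function bounded away from zero [Ta, Chapter XII]. By inducing on a subset of the base, we may assume that the base $Y$ has return times greater than $4n^2$.

The sets $\gamma_{[c-n,c+n]}Y$, for $c=3n,6n,\dots,3n^2$, are disjoint. After translating $Y$, we may therefore assume $\mu(\gamma_{[-n,n]}Y)\le1/n$. Let $b_n(x)$ be the time since the last visit to $Y$. Outside $\gamma_{[-n,n]}Y$, we have $b_n(\gamma_tx)=b_n(x)+t$ for $|t|\le n$.

For (a), take $f_n=e^{-ipb_n}$. For (b), the map $x\mapsto\gamma_{-b_n(x)}x$ has null fibres, so it pushes $\mu$ to a nonatomic measure. Pull back a $\{\pm1\}$-valued function of integral zero. ∎

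For Theorem C we need slightly more general coefficients. A *system* $(D,\gamma)$ is an injective von Neumann algebra $D$ with a flow $\gamma$ that preserves a faithful normal semifinite trace $\mathrm{Tr}$ and is free and ergodic on the centre $Z(D)=L^\infty(X)$. Put
$$P_\gamma=(P\otimes D)\rtimes_{\sigma\otimes\gamma}\mathbb R,\qquad B=D\rtimes_\gamma\mathbb R,\qquad \beta_s=\hat\gamma_{-s}.$$
Denote the implementing unitaries of $P_\gamma$ by $w_t$, and those of $B$ by $u_t$.

We recall a standard fact. Suppose a flow $\alpha$ on $G$ restricts to a free flow on an invariant subalgebra $A\subset Z(G)$. Then
$$Z(G\rtimes_\alpha\mathbb R)=Z(G)^\alpha.\tag{2.2}$$
Indeed, inside $G\otimes\mathbf B(L^2\mathbb R)$, a central element of the crossed product commutes both with $A\otimes1$ and with the copy of $A$ in the crossed product. By freeness these two algebras generate $A\otimes L^\infty(\mathbb R)$. The element is therefore fixed by the dual action, and so it lies in $G$.

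In particular, $B$ is an injective semifinite factor, and $\beta$ preserves its trace.

**Lemma 2.2** (cf. [Ho, Theorem 1.8]). $P_\gamma$ is a type III₁ factor with core $c(P)\otimes B$ and dual action $\theta\otimes\beta$.

*Proof.* The modular group of the dual weight of $\varphi\otimes\mathrm{Tr}$ acts as $\sigma_t\otimes\mathrm{id}$ on $P\otimes D$ and fixes every $w_a$. The core is thus the crossed product by the $\mathbb R^2$-action $(a,t)\mapsto\sigma_{a+t}\otimes\gamma_a$. A linear change of variables identifies it with $c(P)\otimes B$, sending $w_a$ to $\lambda_a\otimes u_a$ and the modular unitaries to $\lambda_t\otimes1$. The formula for the dual action follows on these generators. Since the core is a factor, $P_\gamma$ is a type III₁ factor. ∎

For a flow $\alpha$ on $E$, let $\mathcal Z(\alpha)$ denote the centre of $E\rtimes_\alpha\mathbb R$, equipped with the dual flow. It is an invariant of cocycle conjugacy.

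**Lemma 2.3.** For any flow $\kappa$ on a von Neumann algebra $E$,
$$\mathcal Z(\kappa\otimes\beta)\cong\big(\mathcal Z(\kappa)\otimes L^\infty(X)\big)^{\hat\kappa\otimes\gamma},\quad\text{with the flow }\hat\kappa_t\otimes\mathrm{id}.$$
If $\kappa$ is implemented by a one-parameter unitary group in $E$, this is $Z(E)\otimes L^\infty(X)$ with the flow $\mathrm{id}\otimes\gamma_{-t}$.

*Proof.* We have
$$(E\otimes B)\rtimes_{\kappa\otimes\beta}\mathbb R\cong\big((E\rtimes_\kappa\mathbb R)\otimes D\big)\rtimes_{\hat\kappa\otimes\gamma}\mathbb R .$$
Indeed, in the regular representations over $L^2(\mathbb R^2)$, multiplication by $e^{ist}$ conjugates the generators on the left to those on the right. Now apply (2.2). For the last assertion, perturb $\kappa$ to the trivial flow and use Takesaki duality. ∎

## 3. A modular gap implies central triviality

**Proposition 3.1.** If $(P,\varphi)$ has a modular gap, then condition (4) of Theorem A holds.

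*Proof.* The pair $(P\otimes R,\varphi\otimes\mathrm{tr})$ satisfies (G) with the vectors $\xi_j\otimes\hat1$. To see this, expand $x\in P\otimes R$ along an orthonormal basis of $L^2(R)$, apply (G) to each coefficient, and sum. Since $c(P\otimes R)=c(P)\otimes R$, it suffices to show that (G) makes each $\theta_s$ centrally trivial on $N=c(P)$.

**Step 1: an inequality in the core.** For $f\in C_c(\mathbb R)$ and $\xi\in L^2(P)$, define vectors in $L^2(N)$ by
$$[f\xi](t)=f(t)\xi,\qquad[\xi f](t)=f(t)\xi^{-t}.$$
Put $\lambda(f)=\int f(t)\lambda_t\,dt$. Let $e$ be the projection of $L^2(N)$ onto the functions supported in $\{|t|\ge r\}$.

Consider a finite sum $z=\sum_k\lambda_{c_k}x_k$ with $x_k\in P$, and set
$$y(t)=\sum_k\int f(t-c_k-b)f(b)\,\sigma_{-b}(x_k)\,db\in P .$$
By (2.1),
$$\big(\lambda(f)z[f\xi]\big)(t)=y(t)\xi,\qquad\big([\xi f]z\lambda(f)\big)(t)=\xi^{-t}y(t).$$
Apply (G) to $y(t)$ at time $-t$, and integrate over $|t|\ge r$. This gives
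$$\|e\lambda(f)z[f\Omega]\|^2\le\sum_j\big\|\lambda(f)z[f\xi_j]-[\xi_jf]z\lambda(f)\big\|^2.\tag{3.1}$$
By Kaplansky density and dominated convergence, (3.1) holds for all $z\in N$.

**Step 2: centralizing sequences.** Normalise $f$ so that $g=f*f$ has $\|g\|_2=1$. We have $\lambda(f)[f\xi]=[g\xi]$ and $[\xi f]\lambda(f)=[\xi g]$. Put $\eta=[g\Omega]$, a unit vector. For a centralizing sequence of unitaries $z_n$, (3.1) gives
$$\limsup_n\|ez_n\eta\|^2\le\varepsilon(g):=\int|g(t)|^2\sum_j\|\xi_j-\xi_j^{-t}\|^2\,dt .$$
As the support of $g$ shrinks to $\{0\}$, we have $\varepsilon(g)\to0$.

Fix $s$. Let $K_s$ be the set of scalars $k$ such that $z_n^*\theta_s(z_n)\to k$ weakly for some centralizing sequence of unitaries. The unitary $(U_s\zeta)(t)=e^{-ist}\zeta(t)$ implements $\theta_s$, and every unit vector $\zeta$ satisfies
$$|1-\langle U_s\zeta,\zeta\rangle|\le r|s|+2\|e\zeta\|^2 .$$
Taking $\zeta=z_n\eta$ and passing to the limit, we obtain $|1-k\langle U_s\eta,\eta\rangle|\le r|s|+2\varepsilon(g)$. Shrinking the support of $g$ yields
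$$|1-k|\le r|s|\qquad(k\in K_s).\tag{3.2}$$

**Step 3: taking powers.** The set $K_s$ is closed under multiplication. Indeed, if $(z_n)$ and $(z'_m)$ give $k$ and $k'$, then $z_{n(m)}z'_m$ gives $kk'$ when $n(m)$ grows fast enough.

Suppose $r|s|<1$. If $k\in K_s$ and $k\neq1$, the Cesàro means of the powers $k^m$ tend to $0$, which contradicts (3.2). Hence $K_s=\{1\}$.

For any centralizing sequence of unitaries, every weak cluster point of $z_n^*\theta_s(z_n)$ is central in the factor $N$, and so belongs to $K_s$. Thus $\theta_s$ is centrally trivial for $|s|<1/r$. Centrally trivial automorphisms form a group, so this holds for all $s$. ∎

## 4. Cancellation

Without fullness, two tensor decompositions of a core need not be conjugate. We will compare them by taking two successive crossed products. The next lemma makes this possible. It combines an averaging argument of Connes [Co75] with the usual stabilisation trick for cocycles (cf. [Su]).

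**Lemma 4.1.** Let $\mathcal N=N\otimes B$, where $N$ is an infinite factor and $B$ is an injective semifinite factor. Let $a$ be a flow of centrally trivial automorphisms of $\mathcal N$. Then the flow $a\otimes\mathrm{id}$ on $\mathcal N\otimes\mathbf B(L^2\mathbb R)$ has a cocycle perturbation that fixes $B$ pointwise.

*Proof.* Fix $t$. We first find a nonzero $y'\in\mathcal N$ with $by'=y'a_t(b)$ for all $b\in B$.

Suppose $B=F\otimes R$ with $F$ of type I. Write $R=\bigotimes_{k\ge1}M_2(\mathbb C)$ and $R_n=\bigotimes_{k>n}M_2(\mathbb C)$. Every sequence of unitaries $z_n\in R_n$ is centralizing in $\mathcal N$. So, for a fixed normal state $\psi$, there is $n$ such that
$$|\psi(z^*a_t(z))-1|\le\tfrac12\qquad(z\in\mathcal U(R_n)).$$
Average $z^*a_t(z)$ over the unitary group of $\bigotimes_{n<k\le m}M_2(\mathbb C)$, and let $y$ be a weak cluster point as $m\to\infty$. Then $y\neq0$, and $by=ya_t(b)$ for $b\in R_n$. If $B$ is of type I, take $R_n=\mathbb C$ and $y=1$ instead.

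Let $(e_{ij})$ be matrix units for the type I factor $R_n'\cap B$. Choose $k,l$ with $e_{kk}ya_t(e_{ll})\neq0$. Then $y'=\sum_ie_{ik}ya_t(e_{li})$ is as required.

Let $C$ be the relative commutant of $\{\operatorname{diag}(b,a_t(b)):b\in B\}$ in $M_2(\mathcal N)$. Its diagonal corners are the infinite factors $N$ and $a_t(N)$, and its off-diagonal corner contains $y'$. So $C$ is a factor in which the two diagonal projections are equivalent. This gives a unitary $V(t)\in\mathcal N$ with
$$V(t)^*\,b\,V(t)=a_t(b)\qquad(b\in B).$$

By measurable selection we may take $V$ measurable, so that $V\in\mathcal N\otimes L^\infty(\mathbb R)$. With $\lambda$ the regular representation, put
$$v_s=V(1\otimes\lambda_s)(a_s\otimes\mathrm{id})(V^*).$$
This is a continuous cocycle for $a\otimes\mathrm{id}$, and the perturbed flow is $\operatorname{Ad}V\circ(a_s\otimes\operatorname{Ad}\lambda_s)\circ\operatorname{Ad}V^*$. For $b\in B$, the element $V^*(b\otimes1)V$ is the function $t\mapsto a_t(b)$, which is fixed by $a_s\otimes\operatorname{Ad}\lambda_s$. ∎

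**Proposition 4.2.** Let $P_1,P_2$ satisfy condition (4) of Theorem A. Let $(D_i,\gamma_i)$ be systems with $(P_1)_{\gamma_1}\cong(P_2)_{\gamma_2}$.

(a) The flows $\gamma_i$ on $Z(D_i)=L^\infty(X_i)$ are conjugate.

(b) If the $D_i$ are abelian, and one $\gamma_i$ is mildly mixing or one $P_i$ is full, then $P_1\cong P_2$.

*Proof.* An isomorphism of factors induces an equivariant isomorphism of their cores. By Lemma 2.2 we therefore have one factor and one flow, each with two decompositions:
$$\mathcal N=N_1\otimes B_1=N_2\otimes B_2,\qquad\Theta=\theta^1\otimes\beta^1=\theta^2\otimes\beta^2,$$
where $N_i=c(P_i)$. Put $a^i=\theta^i\otimes\mathrm{id}_{B_i}$. These flows commute with $\Theta$.

Each $a^i_s$ is centrally trivial. This follows from (4) and (F4), because $P_i$ absorbs type I factors and centralizing sequences remain centralizing in tensor products.

Now tensor $\mathcal N$ and both $N_i$ with one copy of $\mathbf B(L^2\mathbb R)$, carrying the trivial flow, and keep the notation. We still have $N_i\rtimes_{\theta^i}\mathbb R\cong P_i$. Lemma 4.1 provides, in $\mathcal N$:

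- an $a^2$-cocycle $v$ such that $\operatorname{Ad}v_s\circ a^2_s$ fixes $B_1$ pointwise;
- an $a^1$-cocycle $v'$ such that $\operatorname{Ad}v'_s\circ a^1_s$ fixes $B_2$ pointwise.

We repeatedly use the following observation. A flow on $E\otimes B_i$ that leaves the factor $B_i$ invariant also leaves its relative commutant $E$ invariant, so it is a tensor product flow.

**Step 1: the first crossed product.** Let $\mathcal L=\mathcal N\rtimes_{a^2}\mathbb R$, with implementing unitaries $\ell_s$. Write $\operatorname{Ad}v_s\circ a^2_s=\alpha_s\otimes\mathrm{id}_{B_1}$. Then
$$\mathcal L=L_1\otimes B_1=L_2\otimes B_2,$$
where
$$L_1=N_1\vee\{v_s\ell_s\}=N_1\rtimes_\alpha\mathbb R,\qquad L_2=N_2\vee\{\ell_s\}\cong P_2 .$$
In particular, $\mathcal L$ and $L_1$ are factors.

Extend $\Theta$ to a flow $\Theta'$ on $\mathcal L$ fixing every $\ell_s$. It leaves both $B_i$ invariant. Hence
$$\Theta'=\kappa\otimes\beta^1=\operatorname{Ad}\ell\otimes\beta^2,\tag{4.1}$$
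where $\kappa$ is a flow on $L_1$ that extends $\theta^1$ and commutes with $\hat\alpha$.

**Step 2: the second crossed product.** The flow $k=\kappa\otimes\mathrm{id}_{B_1}$ on $\mathcal L$ commutes with $\Theta'$ and extends $a^1$. So $v'$ is a $k$-cocycle, and $\operatorname{Ad}v'_s\circ k_s=\rho_s\otimes\mathrm{id}_{B_2}$ for a flow $\rho$ on $L_2$.

Let $\mathcal E=\mathcal L\rtimes_k\mathbb R$, with implementing unitaries $m_s$, and put $n_s=v'_sm_s$. Then
$$\mathcal E=E_1\otimes B_1=E_2\otimes B_2,$$
where
$$E_1=L_1\vee\{m_s\}=L_1\rtimes_\kappa\mathbb R,\qquad E_2=L_2\vee\{n_s\}=L_2\rtimes_\rho\mathbb R .$$
The dual flow $\hat k$ restricts to $\hat\kappa$ on $E_1$ and to $\hat\rho$ on $E_2$.

Extend $\Theta'$ to a flow $\Theta''$ on $\mathcal E$ fixing every $m_s$. It commutes with $\hat k$, and
$$\Theta''=\operatorname{Ad}m\otimes\beta^1=\chi\otimes\beta^2,\tag{4.2}$$
where the flow $\chi$ on $E_2$ commutes with $\hat\rho$ and restricts to $\operatorname{Ad}\ell$ on $L_2$.

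**Step 3: identifying $\chi$.** Since $\chi$ fixes every $\ell_t$, the flow $\chi'_s=\operatorname{Ad}\ell_s^*\circ\chi_s$ is a cocycle perturbation of $\chi$. It fixes $L_2$ pointwise and commutes with $\hat\rho$.

The unitary $\chi'_s(n_t)n_t^*$ is therefore fixed by $\hat\rho$ and commutes with $L_2$. So it lies in $Z(L_2)=\mathbb C$. These scalars form a continuous bicharacter in $(s,t)$, which has the form $e^{-iqst}$ for some $q\in\mathbb R$. Thus $\chi'_s=\hat\rho_{qs}$.

The first decomposition in (4.2) and Lemma 2.3 give
$$\mathcal Z(\Theta'')\cong Z(E_1)\otimes L^\infty(X_1)\neq\mathbb C .$$
If $q\neq0$, then $E_2\rtimes_{\chi'}\mathbb R\cong L_2\otimes\mathbf B(L^2\mathbb R)$ is a factor. The second decomposition would then give $\mathcal Z(\Theta'')\cong L^\infty(X_2)^{\gamma_2}=\mathbb C$, a contradiction. Hence $q=0$, that is, $\chi=\operatorname{Ad}\ell$.

Applying Lemma 2.3 to both sides of (4.2), we now obtain
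$$\big(Z(E_1)\otimes L^\infty(X_1),\ \mathrm{id}\otimes\gamma_1\big)\cong\big(Z(E_2)\otimes L^\infty(X_2),\ \mathrm{id}\otimes\gamma_2\big).$$
Uniqueness of the ergodic decomposition proves (a).

**Step 4: the flow on the centre of $\mathcal E$.** Assume the hypotheses of (b). By (a) and symmetry, we may assume that $\gamma_1$ is mildly mixing or that $P_2$ is full.

Let $\phi$ be the restriction of $\hat k$ to $Z=Z(\mathcal E)=Z(E_1)=Z(E_2)$. It is ergodic, because $\mathcal L$ is a factor. By (4.1) and Lemma 2.3,
$$\Big(\big(Z\otimes L^\infty(X_1)\big)^{\phi\otimes\gamma_1},\ \phi_t\otimes\mathrm{id}\Big)\cong\big(L^\infty(X_2),\ (\gamma_2)_{-t}\big).\tag{4.3}$$
In particular, $\phi$ is faithful.

Suppose that $\phi$ is properly ergodic. If $\gamma_1$ is mildly mixing, then (F5) contradicts (4.3).

If $P_2$ is full, take $z_n\in Z$ from Lemma 2.1(b) and consider
$$P_2\cong E_2\rtimes_{\hat\rho}\mathbb R\subset E_2\otimes\mathbf B(L^2\mathbb R).$$
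The image of $z_n$ in the crossed product differs from the central element $z_n\otimes1$ by a term tending to $0$ $*$-strongly. So $(z_n)$ is centralizing in $P_2$, as in [Ho, Proposition 1.7]. It is not asymptotically scalar, since $z_n^2=1$ and $z_n$ has integral zero. This contradicts fullness.

Thus $\phi$ is transitive and faithful, so it is the translation flow on $\mathbb R$.

**Step 5: recovering the factor.** By Step 4, there is a one-parameter unitary group $(d_s)$ in $Z$ with $\phi_t(d_s)=e^{-ist}d_s$. The one-parameter group $h_s=m_sd_s^*$ is fixed by $\hat\kappa$. So it lies in $L_1$, and it implements $\kappa$. Taking crossed products in (4.1) gives
$$L_1\otimes L^\infty(X_1)\otimes\mathbf B(L^2\mathbb R)\cong L_2\otimes L^\infty(X_2)\otimes\mathbf B(L^2\mathbb R).$$
The $L_i$ are infinite factors, so uniqueness of the central decomposition yields $L_1\cong L_2\cong P_2$.

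Finally, $\hat\alpha$ commutes with $\kappa=\operatorname{Ad}h$, and $L_1$ is a factor. Hence $\hat\alpha_t(h_s)=e^{-icst}h_s$ for some $c\in\mathbb R$. The unitaries $h_s(v_{cs}\ell_{cs})^*$ therefore lie in $N_1$. They form a cocycle that perturbs the flow $(\alpha_{cs})_s$ to $\theta^1$. Since $\theta^1$ scales the trace, it is not inner, so $c\neq0$. Consequently
$$P_2\cong L_1=N_1\rtimes_\alpha\mathbb R\cong N_1\rtimes_{\theta^1}\mathbb R\cong P_1.\qquad∎$$

## 5. Without a modular gap, all mixing flows give one factor

Failure of (G) gives approximate intertwiners for $\sigma_t$ at certain large times. Mixing gives approximate intertwiners for $\gamma_T$ at *all* large times. Combining the two will show that the whole modular group of $P_\gamma$ is approximately inner.

**Lemma 5.1.** Suppose that $(P,\varphi)$ has no modular gap. There is a net $(x_i,t_i)$ in $P\times\mathbb R$, with $|t_i|\to\infty$ and $(x_i)$ possibly unbounded, such that:

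(a) $x_i^*x_i\to1$ and $\sigma_{-t_i}(x_ix_i^*)\to1$ σ-weakly;

(b) $\sup_{|a|\le L}\|\sigma_{-a}(x_i)\xi-\xi^{t_i}x_i\|\to0$ for all $\xi\in\Omega P$ and $L>0$.

*Proof.* Given an integer $n$ and finitely many square-summable sequences in $L^2(P)$, concatenate the sequences and multiply them by $n$. Inequality (G) fails for the resulting sequence with $r=n$. This produces a net with $|t_i|\to\infty$ and $\|x_i\Omega\|=1$ such that, writing $\partial_i\xi=x_i\xi-\xi^{t_i}x_i$,
$$\sum_j\|\partial_i\xi_j\|^2\to0\quad\text{for every square-summable sequence }(\xi_j).\tag{5.1}$$

The set $S=\{u\Omega v:u,v\in\mathcal U(P)\}$ is dense in the unit sphere of $L^2(P)$. Indeed, by (F1) and the Powers–Størmer inequality, its closure contains $u\eta$ for every unitary $u$ and every positive unit vector $\eta$. Since $P$ is of type III, every unit vector whose left and right supports both differ from $1$ has this form. Such vectors are dense in the sphere.

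From the identity $x_iu\Omega=\partial_i(u\Omega)+\sigma_{t_i}(u)(x_i\Omega-\partial_i\Omega)$, we get
$$\big|\,\|x_iu\Omega v\|-1\big|\le\|\partial_i(u\Omega)\|+\|\partial_i\Omega\|.\tag{5.2}$$
By successive approximation, any $\xi\in L^2(P)$ can be written as $\sum_nc_nu_n\Omega v_n$, with $c_n\ge0$ and $\sum_nc_n\le2\|\xi\|$. Apply (5.1) to the sequence $(c_n^{1/2}u_n\Omega)_n$. By Cauchy–Schwarz, $\sum_nc_n\|\partial_i(u_n\Omega)\|\to0$. Then (5.2) gives
$$\limsup_i\|x_i\xi\|\le2\|\xi\| .$$

Also by (5.2), $\|x_i\xi\|\to1$ for $\xi\in S$. The bound just proved and the density of $S$ imply that $\|x_i\xi\|\to\|\xi\|$ for all $\xi$. By (5.1), $\|\xi\sigma_{-t_i}(x_i)\|=\|\xi^{t_i}x_i\|\to\|\xi\|$ as well. Every positive normal functional is a vector functional on $L^2(P)$, so (a) follows.

Next, $(1-\Delta^{1/2})x_i\Omega=\partial_i\Omega\to0$. By the spectral theorem, $(\Delta^{-ia}-1)x_i\Omega\to0$ locally uniformly in $a$. For $\xi=\Omega b$ we have
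$$\sigma_{-a}(x_i)\xi-\xi^{t_i}x_i=\big((\Delta^{-ia}-1)x_i\Omega\big)b+\partial_i\xi,$$
which proves (b). ∎

**Lemma 5.2.** Let $\gamma$ be mixing, let $\mathcal H\subset L^\infty(X)$ be finite, and let $L,\delta>0$. There is a uniformly bounded family of nonnegative functions $(f_T)_{T\in\mathbb R}$ such that, as $|T|\to\infty$:

(a) $f_T^2\to1$ and $\gamma_{-T}(f_T^2)\to1$ σ-weakly;

(b) $\limsup\,\sup_{|a|\le L}\|\gamma_a(f_T)-f_T\|_2\le\delta$;

(c) $\limsup\|f_T(h-\gamma_Th)\|_2\le\delta$ for every $h\in\mathcal H$.

*Proof.* Choose $J\ge2L/\delta^2$. The set of functions $h_b=\gamma_{-b}h$, with $h\in\mathcal H$ and $0\le b\le J$, is compact in $L^2(X)$. So there is a finite partition $\mathcal A$ into non-null sets whose conditional expectation satisfies $2\|h_b-E_{\mathcal A}h_b\|_2^2\le\delta^2$ for all these functions. Put
$$k_T=\sum_{A\in\mathcal A}\frac{1_A\,\gamma_T(1_A)}{\mu(A)},\qquad f_T=\Big(\frac1J\int_0^J\gamma_b(k_T)\,db\Big)^{1/2}.$$
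By mixing, $k_T\to1$ σ-weakly. Since $\gamma_{-T}(k_T)=k_{-T}$, (a) follows. For (b), we have
$$\|\gamma_a(f_T)-f_T\|_2^2\le\|\gamma_a(f_T^2)-f_T^2\|_1\le\frac{2|a|}{J}\|k_T\|_1,$$
and $\|k_T\|_1\to1$.

For bounded $g$, expanding the square and using mixing gives
$$\int k_T\,|g-\gamma_Tg|^2\,d\mu\longrightarrow2\|g\|_2^2-2\|E_{\mathcal A}g\|_2^2=2\|g-E_{\mathcal A}g\|_2^2 .$$
Apply this to $g=h_b$ and average over $b\in[0,J]$. Dominated convergence gives (c). ∎

**Proposition 5.3.** If $(P,\varphi)$ has no modular gap and $\gamma$ is mixing, then every modular automorphism of $M=P_\gamma$ is approximately inner.

*Proof.* Let $\alpha_{t,T}$ be the automorphism of $M$ that acts as $\sigma_t\otimes\gamma_T$ on $P\otimes L^\infty(X)$ and fixes every $w_a$. It acts pointwise by $\Delta^{it}\otimes\gamma_T$ on
$$L^2(M)=L^2\big(\mathbb R,L^2(P)\otimes L^2(X)\big).$$
We have $\alpha_{t,t}=\operatorname{Ad}w_t$, and $\sigma^M_t=\alpha_{t,0}$ is the modular group of the dual weight.

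Fix $p\in\mathbb R$. Take the net of Lemma 5.1 and a family from Lemma 5.2, with $\mathcal H,L,\delta$ to be chosen below. Put
$$T_i=t_i-p,\qquad f_i=f_{T_i},\qquad y_i=x_i\otimes f_i,\qquad\alpha_i=\alpha_{t_i,T_i}=\operatorname{Ad}w_{T_i}\circ\sigma_p^M .$$

We claim that $y_i^*y_i\to1$ σ-weakly. Convergence holds against product functionals. If $C=\sup_T\|f_T\|_\infty^2$ and $\psi$ is a positive normal functional on $P\otimes L^\infty(X)$, then
$$\limsup_i\psi(y_i^*y_i)\le C\lim_i\psi(x_i^*x_i\otimes1)=C\|\psi\| .$$
Hence $\limsup_i|\psi(y_i^*y_i)|\le4C\|\psi\|$ for every normal $\psi$. Product functionals span a dense subspace of the predual, so the claim follows. The same argument gives $\alpha_i^{-1}(y_iy_i^*)\to1$.

Consequently $\|y_i\zeta\|\to\|\zeta\|$ and $\|\alpha_i(\zeta)y_i\|\to\|\zeta\|$ for all $\zeta\in L^2(M)$. The seminorm
$$q(\zeta)=\limsup_i\|y_i\zeta-\alpha_i(\zeta)y_i\|$$
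therefore satisfies $q(\zeta)\le2\|\zeta\|$, whatever the choice of $\mathcal H,L,\delta$.

Call $\zeta$ *elementary* if $\zeta(a)=g(a)\,\xi\otimes h$, with $g\in C_c(\mathbb R)$, $\xi\in\Omega P$ and $h\in L^\infty(X)$. By (2.1), the value of $y_i\zeta-\alpha_i(\zeta)y_i$ at $a$ is then $g(a)$ times
$$\big(\sigma_{-a}(x_i)\xi-\xi^{t_i}x_i\big)\otimes\gamma_{-a}(f_i)h\;+\;\xi^{t_i}x_i\otimes\Big((\gamma_{-a}(f_i)-f_i)h+f_i(h-\gamma_{T_i}h)\Big).$$
If $\operatorname{supp}g\subset[-L,L]$ and $h\in\mathcal H$, Lemmas 5.1 and 5.2 give
$$q(\zeta)\le\|g\|_2\,\|\xi\|\,(\|h\|_\infty+1)\,\delta.\tag{5.3}$$

Now let $\zeta_1,\dots,\zeta_n\in L^2(M)$ and $\varepsilon>0$. Approximate each $\zeta_j$ within $\varepsilon$ by a finite sum $\zeta'_j$ of elementary vectors. By (5.3), we can choose $\mathcal H,L,\delta$ so that $q(\zeta'_j)<\varepsilon$ for all $j$. Then $q(\zeta_j)<3\varepsilon$. For $i$ far enough along the net, $y=w_{T_i}^*y_i$ is nonzero and satisfies
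$$\|y\zeta_j-\sigma_p^M(\zeta_j)y\|<3\varepsilon,\qquad\|y\zeta_j\|>\|\zeta_j\|-\varepsilon\qquad(1\le j\le n).$$
Since $\varepsilon$ is arbitrary, (F2) shows that $\sigma_p^M$ is approximately inner. ∎

**Proposition 5.4.** If $(P,\varphi)$ has no modular gap, then $P_\gamma\cong P_{\gamma'}$ for all mixing flows $\gamma,\gamma'$.

*Proof.* Let $M=P_\gamma$, and let $\Theta$ be the dual action on $c(M)$. The canonical extension $\operatorname{Aut}(M)\to\operatorname{Aut}(c(M))$ of [HS] is a continuous homomorphism. It sends $\operatorname{Ad}u$ to $\operatorname{Ad}u$ and $\sigma^M_p$ to $\operatorname{Ad}\lambda_p$.

By Proposition 5.3, there are unitaries $z_n\in M$ with $\operatorname{Ad}z_n\to\sigma^M_p$. Then $(\lambda_p^*z_n)_n$ is centralizing in $c(M)$, and $\Theta_s(\lambda_p^*z_n)=e^{isp}\lambda_p^*z_n$. So $\Theta$ is a Rohlin flow. The same holds for $P_{\gamma'}$.

Both $L^\infty(X)\rtimes_\gamma\mathbb R$ and $L^\infty(X')\rtimes_{\gamma'}\mathbb R$ are isomorphic to $R_{0,1}$. By Lemma 2.2, the two dual actions may be written as $\theta\otimes\beta$ and $\theta\otimes\beta'$ on $c(P)\otimes R_{0,1}$, with $\beta$ and $\beta'$ trace-preserving. Their difference $\mathrm{id}\otimes\beta_s\beta'_{-s}$ is approximately inner by (F4). By (F3) they are cocycle conjugate, and Takesaki duality gives $P_\gamma\cong P_{\gamma'}$. ∎

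## 6. Proofs of the main results

**Proof of Theorem A.** A modular gap for some state implies (4), by Proposition 3.1. Condition (4) implies (1), by Proposition 4.2(a) and the obvious converse. Condition (1) implies (2), because there are non-conjugate mixing flows, such as Bernoulli flows of different entropies. Finally, (2) implies a modular gap for every faithful normal state, by Proposition 5.4. ∎

**Proof of Theorem B.** Combine Proposition 3.1 with Proposition 4.2 for $D_i=L^\infty(X_i)$. ∎

**Proof of Theorem C.** Let $\gamma$ be a free ergodic nonsingular flow on a probability space $(X,\mu)$. Let $j_t$ be its Radon–Nikodym cocycle, normalised by $\int j_t\,\gamma_t(f)\,d\mu=\int f\,d\mu$. Take a flow $\rho$ on $R_{0,1}$ with $\mathrm{Tr}\circ\rho_s=e^s\,\mathrm{Tr}$. On $D=L^\infty(X)\otimes R_{0,1}$, define
$$\tilde\gamma_t(d)(x)=\rho_{\log j_t(x)}\big(d(\gamma_{-t}x)\big).$$
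This flow preserves $\mu\otimes\mathrm{Tr}$ and restricts to $\gamma$ on the centre. So $(D,\tilde\gamma)$ is a system.

Let $\sigma'$ be the modular group of a faithful normal state on $R_\infty$, and put $S=R_\infty\otimes R_{0,1}\cong R_\infty$. On $R_\infty\otimes D=L^\infty(X)\otimes S$, compare the flows $\sigma'\otimes\tilde\gamma$ and $\gamma\otimes\mathrm{id}_S$. Both are Rohlin, by Lemma 2.1(a) applied to the centre.

Their difference at time $t$ is the field of automorphisms $x\mapsto\sigma'_t\otimes\rho_{\log j_t(x)}$ of $S$. Approximating $\log j_t$ by simple functions and using (F4), we see that this difference is approximately inner. By (F3), the two flows are cocycle conjugate. Tensoring with $(P,\sigma)$ and taking crossed products gives
$$P_\gamma\otimes R_\infty\cong(P\otimes R_\infty)_{\tilde\gamma}.$$
Now apply Proposition 4.2(a) to the factors $P_i\otimes R_\infty$ and the systems $(D_i,\tilde\gamma_i)$. ∎

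**Proof of Corollary D.** (a) By [Ma], $P_0$ is full and $\tau(P_0)$ is the usual topology. So some neighbourhood of the identity in $\operatorname{Out}(P_0)$ contains no modular class $[\sigma_t]$ with $|t|\ge1$.

For this neighbourhood, [HMV, Theorems 3.1 and 3.2] provide a faithful normal state $\varphi$ on $P_0$, a constant $C$, and elements $a_1,\dots,a_k\in P_0$ with $a_j\Omega=\Omega a_j^*$, such that
$$\|x\Omega\|^2\le C\Big(\sum_j\|(xa_j-\sigma_t(a_j)x)\Omega\|^2+\|x\Omega-\nu\,\Omega x\|^2\Big)$$
for all $x\in P_0$, $|t|\ge1$ and $\nu\ge0$. As in [HMV], the free parameter $\nu$ lets us pass to tensor products.

Fix $|t|\ge1$, and define bounded operators by $A_j\eta=\eta a_j^*-\sigma_t(a_j)\eta$. Since $P_0\Omega$ is a core for $\Delta^{1/2}$,
$$\|\eta\|^2\le C\Big(\sum_j\|A_j\eta\|^2+\|(1-\nu\Delta^{1/2})\eta\|^2\Big)\qquad(\eta\in\operatorname{dom}\Delta^{1/2}).$$
Let $\psi$ be a faithful normal state on $Q$, and let $\Xi$ be the positive vector representing $\varphi\otimes\psi$. Realise $\Delta_\psi^{1/2}$ as a multiplication operator, and integrate the last inequality with $\nu$ equal to the multiplier. For $x\in P_0\otimes Q$, this gives
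$$\|x\Xi\|^2\le C\Big(\sum_j\|(A_j\otimes1)x\Xi\|^2+\|x\Xi-\Xi x\|^2\Big).$$
Moreover,
$$(A_j\otimes1)x\Xi=\big(x(a_j\Xi)-(a_j\Xi)^tx\big)-\sigma_t(a_j)(x\Xi-\Xi x).$$
Thus (G) holds with $r=1$ and suitable multiples of $\Xi,a_1\Xi,\dots,a_k\Xi$.

The same argument applies with $Q\otimes R_\infty$ in place of $Q$. Theorem C then gives the assertion about nonsingular flows.

(b) A full core gives a modular gap, by (a) with $Q=\mathbb C$. Conversely, suppose that $P$ is full and $c(P)$ is not. By [Ma], $\tau(P)$ is not the usual topology. So there is a sequence $(t_n)$, bounded away from $0$, with $[\sigma_{t_n}]\to1$ in $\operatorname{Out}(P)$.

Given $r>0$, multiply $(t_n)$ by a fixed integer to arrange $|t_n|\ge r$. Choose unitaries $x_n$ with $\operatorname{Ad}x_n^*\circ\sigma_{t_n}\to\mathrm{id}$. For every square-summable sequence $(\xi_j)$, dominated convergence gives
$$\sum_j\|x_n\xi_j-\xi_j^{\,t_n}x_n\|^2\to0,$$
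while $\|x_n\Omega\|=1$. So (G) fails. ∎
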